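\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{example}{Example}[section]
\newtheorem{theorem}[example]{Theorem}
\newtheorem{corollary}[example]{Corollary}
\newtheorem{proposition}[example]{Proposition}
\newtheorem{lemma}[example]{Lemma}

\def\Proof{\noindent{\it Proof -- }}
\def\QSym{{\it QSym}}
\def\G{{\mathcal G}}
\def\Sh{{\mathcal S}}
\def\QQ{{\mathbb Q}}
\def\ee{{\mathsf e}}
\def\nn{{\mathsf n}}
\def\rk{\operatorname{rk}}
\def\one{{\bf 1}}

\title[Lattice path matroids]
{Quasi-symmetric invariants of\\ lattice path matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study a question of Penaguiao and Rehberg: does the Billera--Jia--Reiner
quasi-symmetric function distinguish loopless lattice path matroids? The shuffle
Hopf algebra on two letters reduces the problem to connected matroids, and shows
that the function determines the corners of the two bounding paths, up to the
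choice of the paths carrying them. We deduce a positive answer for all but an
exponentially small proportion of the connected lattice path matroids on $n$
elements, and for all the strictly balanced ones. The general case is left open.
\end{abstract}

\maketitle

{\footnotesize
\tableofcontents
}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Graphs, posets and matroids all have quasi-symmetric generating functions, and in
each case one would like to know on which families they are complete invariants.
The best known instance is Stanley's problem on the chromatic symmetric functions
of trees~\cite{St}. For posets, positive answers are known for rooted
trees~\cite{HT} and for series-parallel orders~\cite{LW}.

The function $F(M)$ of a matroid $M$ was introduced by Billera, Jia and
Reiner~\cite{BJR}. It is a specialization of Derksen's
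$\G$-invariant~\cite{De}, which is universal among valuative
invariants~\cite{DF} and from which Bonin and Kung~\cite{BK} have extracted a
large amount of enumerative data. Recently, Penaguiao and Rehberg~\cite{PR} have
proposed the following counterpart of Stanley's problem: \emph{are loopless
lattice path matroids distinguished by $F$?} Let us say that such a matroid $M$
is \emph{determined} if every loopless lattice path matroid $M'$ with
$F(M')=F(M)$ is isomorphic to $M$. The subfamily of nested (or Schubert) matroids
is separated by $\G$, since their invariants are linearly independent~\cite{DF}.
We know of no earlier result on the general question.

A connected lattice path matroid is encoded by two chains of lattice points, the
corners of its bounding paths. We show that $F$ always determines the union of
these chains (Theorem~\ref{corners}), and we give two methods for separating
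them. The first one proves that the proportion of connected lattice path matroids
on $n$ elements which are not determined tends to zero exponentially fast
(Theorem~\ref{almost}). The second one proves that $M$ is determined whenever the
diagonal of its bounding rectangle runs strictly between the two paths
(Theorem~\ref{balanced}). In both statements, the competitor $M'$ is an arbitrary
loopless lattice path matroid.

These results fall short of a complete answer. The cases which escape both
methods are described in the last section.

\medskip
Vector spaces are over $\QQ$, and our terminology for matroids follows~\cite{Ox}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{A commutative Hopf algebra of rank sequences}
\label{hopf}

This section collects standard properties of $\G$, with short proofs, in the form
in which they will be used.

\subsection{The $\G$-invariant}

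Let $M$ be a matroid on a set $E$, with rank function $\rk$. The \emph{type} of a
subset $X$ is the lattice point $(|X|-\rk X,\ \rk X)$, and the type of $M$ is
that of $E$. The \emph{size} of a point $p=(x,y)$ is $|p|=x+y$. We write $p<q$
when both coordinates of $p$ are strictly smaller than those of $q$.

Let $\Sh$ be the shuffle algebra on two letters $\ee$ and $\nn$, with the
deconcatenation coproduct. A word is identified with the lattice path starting at
the origin in which $\ee=(1,0)$ and $\nn=(0,1)$. An ordering $(e_1,e_2,\ldots)$
of $E$ defines the path through the types of the sets $\{e_1,\ldots,e_k\}$, and
$\G(M)\in\Sh$ is the sum of these paths over all orderings~\cite{De}. Directly
from the definition,
\begin{equation}
\label{morph}
\G(M\oplus N)=\G(M)\,\G(N),\qquad
\Delta\G(M)=\sum_{X\subseteq E}\G(M|X)\otimes\G(M/X).
\end{equation}

\begin{example}
{\rm The matroid of rank $2$ on four elements whose only nontrivial parallel
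class is $\{1,2\}$ has
\begin{equation}
\G(M)=20\,\nn\nn\ee\ee+4\,\nn\ee\nn\ee.
\end{equation}}
\end{example}

The $\G(M)$ span $\Sh$. Indeed, if the letters $\nn$ of a word $w$ of length $n$
are in positions $b_1<\cdots<b_r$, consider the transversal matroid of the
intervals $[b_i,n]$. The natural ordering gives the path $w$, and every
$k$-subset has rank at least that of $[1,k]$, so all the other paths are above
$w$. The resulting system is triangular.

\subsection{Linear invariants}

A matroid invariant is \emph{linear} if it is obtained by applying a linear form
to $\G(M)$. Any function of the type is linear, for example the constant $\one$,
and so is the product of a linear invariant by such a function.
By~(\ref{morph}), a convolution
\begin{equation}
(\varphi_1*\cdots*\varphi_k)(M)=
\sum_{\emptyset=X_0\subseteq\cdots\subseteq X_k=E}\
\prod_{i=1}^k\varphi_i(M|X_i/X_{i-1})
\end{equation}
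of linear invariants is linear. This applies to the number of bases, and to
\begin{equation}
\beta(M)=(-1)^{\rk E}\sum_{X\subseteq E}(-1)^{|X|}\rk X.
\end{equation}
By a theorem of Crapo~\cite{Cr}, when $|E|\geq2$ one has $\beta(M)>0$ if $M$ is
connected, and $\beta(M)=0$ otherwise.

For points $p_1,\ldots,p_k$ of size at least $2$, set
\begin{equation}
W_M(p_1,\ldots,p_k)=\sum\ \prod_{i=1}^k\beta(M|X_i/X_{i-1}),
\end{equation}
where the sum runs over the flags whose $i$th minor has type $p_i$ for all $i$.
This is a linear invariant. It is positive if and only if one of these flags has
all its minors connected.

Recall that $X$ is a \emph{cyclic flat} if $M|X$ has no coloop and $M/X$ has no
loop. Let $Z_M(v)$ be the number of cyclic flats of type $v$, and $Z_M(u,v)$ the
number of pairs $X\subset Y$ of cyclic flats of types $u$ and $v$. The next
statement is due to Bonin and Kung~\cite{BK}.

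\begin{proposition}
\label{cyc}
The numbers $Z_M(v)$ and $Z_M(u,v)$ are determined by $\G(M)$.
\end{proposition}

\Proof
Let $\lambda(M)$, resp. $\kappa(M)$, be equal to $(-1)^{|E|}$ if $M$ has rank
zero, resp. nullity zero, and to $0$ otherwise. Then $\lambda*\one$,
$\one*\kappa$ and $\lambda*\one*\kappa$ are the indicators of the matroids
without loops, without coloops, and without either. Two sets $X\subset Y$ are
both cyclic flats if and only if $M|X$ has no coloop, $M/Y$ has no loop, and
$M|Y/X$ has neither. So both numbers are convolutions of linear invariants.
\qed

\subsection{The quasi-symmetric function}

Set
\begin{equation}
F(M)=\sum_f\ \prod_{e\in E}x_{f(e)},
\end{equation}
where $f$ runs over the weightings of $E$ by positive integers for which exactly
one basis has minimal weight. We need two results of~\cite{BJR}. First, the
$F(M)$ span $\QSym$ over $\QQ$. Second, the coefficient in $F(M)$ of the monomial
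quasi-symmetric function indexed by $(i_1,\ldots,i_k)$ is
$(\zeta_{i_1}*\cdots*\zeta_{i_k})(M)$, where $\zeta_i$ is the indicator of the
direct sums of $i$ loops and coloops. They have the following consequence
(see also~\cite{Lu,De}).

\begin{proposition}
\label{FG}
For loopless matroids, $F(M)=F(M')$ if and only if $\G(M)=\G(M')$.
\end{proposition}

\Proof
If $M$ has type $(m,r)$, the coefficient of $\ee^m\nn^r$ in $\G(M)$ is
$m!\,r!\,\zeta_{m+r}(M)$. So the $\zeta_i$ are linear, and there is a graded
linear map $\theta:\Sh\to\QSym$ with $\theta(\G(M))=F(M)$. Turning loops into
coloops does not change $F$, hence loopless matroids already span $\QSym$. Their
$\G$-invariants in degree $n\geq1$ lie in the span of the $2^{n-1}$ words
beginning with $\nn$. Thus $\theta$ maps this space onto $\QSym_n$, which has the
same dimension, and is injective on it.
\qed

\subsection{Connected components}

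As for posets~\cite{HT,LW}, unique factorization disposes of the disconnected
case.

\begin{proposition}
\label{comp}
If $\G(M)=\G(M')$, there is a bijection between the connected components of $M$
and those of $M'$ which preserves $\G$.
\end{proposition}

\Proof
By Radford's theorem~\cite{Ra}, $\Sh$ is a polynomial algebra. The linear form
defining $\beta$ vanishes on the products $\G(N)\G(N')$ with $N,N'$ nonempty,
hence on every product of two homogeneous elements of positive degree. So
$\G(N)$ is irreducible when $N$ is connected with at least two elements, and also
when $N$ has one element, for reasons of degree. Finally, proportional invariants
are equal, since the coefficients of $\G(N)$ add up to $n!$ when $N$ has $n$
elements.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Corners of lattice path matroids}

\subsection{Diagrams}

A \emph{diagram} is a pair $(P,Q)$ of paths from the origin to a point
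$t=(m,r)$, such that $P$ never goes above $Q$. Let $n=m+r$. The associated
\emph{lattice path matroid}~\cite{BMN} has ground set $E=[1,n]$. Its bases are
the sets of positions of the letters $\nn$ in the paths lying weakly between $P$
and $Q$. For $n\geq2$, it is connected if and only if $P$ and $Q$ meet only at
their endpoints, and we then call the diagram connected. In general, its
components are the lattice path matroids obtained by cutting the diagram at the
common points of $P$ and $Q$~\cite{BMN}.

By Propositions~\ref{FG} and~\ref{comp}, \emph{a loopless lattice path matroid is
determined as soon as its components with at least two elements are}. From now
on, $M$ is a connected lattice path matroid of type $t$, with $n\geq2$.

Let $R$ be the word $P$ read backwards. Both $Q$ and $R$ begin with $\nn$ and end
with $\ee$. A \emph{corner} of such a word is a point of the path which is
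preceded by $\ee$ and followed by $\nn$. Let $A$ and $B$ be the sets of corners
of $Q$ and $R$, and let
\begin{equation}
C=A\cup B.
\end{equation}
Each of $A$ and $B$ is a chain for $<$, lying strictly between $0$ and $t$.

The word $Q$ is the highest path from $0$ to $t$ through the points of $A$, and
similarly for $R$ and $B$. So $t$, $A$ and $B$ determine $M$. If some corners are
removed from $A$ and $B$, one obtains a connected lattice path matroid whose
bases include those of $M$. Exchanging $A$ and $B$ amounts to relabelling the
ground set by the \emph{reversal} $i\mapsto n+1-i$.

For a point $p$, put
\begin{equation}
I_p=[1,|p|],\qquad J_p=[n-|p|+1,n].
\end{equation}
By a \emph{block} of $M$, we mean a connected flat different from $E$ and having
at least two elements. Blocks have been classified by Bonin and
de~Mier~\cite[Section~5]{BM}.

\begin{theorem}[\cite{BM}]
\label{blocks}
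The blocks of $M$ are
\begin{itemize}
\item the sets $I_a$ for $a\in A$, of type $a$;
\item the sets $J_b$ for $b\in B$, of type $b$;
\item the sets $I_a\cap J_b$, where $a\in A$, $b\in B$ and the first coordinate
of $a+b$ exceeds $m$, of type $a+b-t$.
\end{itemize}
Moreover, two connected diagrams give isomorphic matroids only if they are equal
or differ by the reversal.
\end{theorem}

\subsection{Flacets}

Adapting the terminology of~\cite{FS}, we say that $X$ is a \emph{flacet} of a
connected matroid $N$ if $N|X$ and $N/X$ are connected and have at least two
elements each.

\begin{lemma}
\label{flacets}
The flacets of $M$ are the $I_a$ $(a\in A)$ and the $J_b$ $(b\in B)$. If $u<v$
are both in $A$, then $M|I_v/I_u$ is connected. If they are both in $B$, then
$M|J_v/J_u$ is connected.
\end{lemma}

\Proof
A flacet is a flat, since contracting it creates no loop, hence it is a block.
For a block $X=I_a\cap J_b$ of the third kind, we have $I_a\cup J_b=E$ and
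$\rk I_a+\rk J_b=\rk E+\rk X$. So $M/X$ splits along $I_a\setminus X$ and
$J_b\setminus X$, and $X$ is not a flacet.

The dual of $M$ is the lattice path matroid obtained by exchanging $\ee$ and
$\nn$. The complements of $I_a$ and $J_b$ are blocks of this dual, of the second
and first kind respectively. Hence $M/I_a$ and $M/J_b$ are connected, with at
least two elements.

For $v\in A$, the bases of $M|I_v$ are given by the initial parts of the paths
through $v$. So $M|I_v$ is a connected lattice path matroid whose upper path is
the part of $Q$ before $v$. If $u<v$ is in $A$, it is a corner of this path, and
$I_u$ is a flacet of $M|I_v$ by what precedes. The case of $B$ follows by
reversal.
\qed

\begin{theorem}
\label{corners}
Let $M'$ be a loopless lattice path matroid with $F(M')=F(M)$. Then $M'$ is
connected of type $t$, and its chains of corners satisfy $A'\cup B'=C$.
\end{theorem}

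\Proof
We have $\G(M')=\G(M)$, so the types agree and $\beta(M')=\beta(M)>0$. By
Lemma~\ref{flacets}, $C$ is the set of points $v$ such that $W_M(v,t-v)>0$, and
likewise for $M'$.
\qed

\begin{corollary}
If $A=B$, then $M$ is determined.
\end{corollary}

Indeed, $A'\subseteq A$ and $B'\subseteq B$, so that every basis of $M$ is a
basis of $M'$, and the two matroids have the same number of bases.
\qed

\medskip
In general, it remains to decide whether a given point of $C$ lies in one chain
or in both, and in which one. The value of $W_M(v,t-v)$ does not decide even the
first point.

\begin{example}
{\rm Let $t=(3,3)$ and $v=(1,1)$. For $(A,B)=(\{v\},\emptyset)$ there is one
flacet, and the contraction has $\beta=2$. For $(A,B)=(\{v\},\{v\})$ there are
two flacets, and both contractions have $\beta=1$. In both cases,
\begin{equation}
W_M(v,t-v)=2.
\end{equation}}
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
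\section{Flags with three connected minors}

\subsection{Legible pairs}

The following lemma holds for all matroids.

\begin{lemma}
\label{three}
Let $N$ be a connected matroid of type $t$ on a set $E$, and let $X\subset Y$ be
subsets of types $u$ and $v$. Assume that $N|X$, $N|Y/X$ and $N/Y$ are connected,
with at least two elements each. Then either $X$ and $Y$ are both flacets, or $N$
has a flacet of type $v-u$ or $t-(v-u)$.
\end{lemma}

\Proof
We begin with a remark. If $L|X$ and $L/X$ are connected but the matroid $L$ is
not, then $X$ is a separator of $L$. For a nontrivial separator $S$ either
contains $X$ or misses it, and we may assume that $X\subseteq S$. Then
$S\setminus X$ is a separator of $L/X$ different from its ground set, so $S=X$.

If $N|Y$ and $N/X$ are connected, then $X$ and $Y$ are flacets.

Suppose that $N|Y$ is disconnected, and let $D=Y\setminus X$. By the remark,
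$\rk Y=\rk X+\rk D$. So $N|D=N|Y/X$ is connected, of type $v-u$. The matroid
$L=N/D$ satisfies $L|X=N|X$ and $L/X=N/Y$. If it were disconnected, $X$ would be
one of its separators, which means
\begin{equation}
\rk Y+\rk(E\setminus X)=\rk E+\rk D.
\end{equation}
This gives $\rk X+\rk(E\setminus X)=\rk E$, against the connectedness of $N$.
Thus $D$ is a flacet.

If $N/X$ is disconnected, apply the previous case to the dual matroid and to the
flag $E\setminus Y\subset E\setminus X$. It shows that $E\setminus D$ is a flacet
of $N$ and that $N/(E\setminus D)=N|Y/X$. So $E\setminus D$ has type $t-(v-u)$.
\qed

\medskip
Let us say that two distinct points of $C$ are \emph{linked} in $M$ if they both
lie in $A$ or both lie in $B$. They form a \emph{legible pair} if either they are
incomparable for $<$, or, calling them $u<v$,
\begin{equation}
\label{leg}
v-u\notin C\qquad\text{and}\qquad t-(v-u)\notin C.
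\end{equation}
Note that legibility depends only on $t$ and $C$.

\begin{proposition}
\label{linked}
Let $M'$ be as in Theorem~\ref{corners}. A legible pair is linked in $M$ if and
only if it is linked in $M'$.
\end{proposition}

\Proof
Incomparable points are never linked. For $u<v$ satisfying~(\ref{leg}), we claim
that $u$ and $v$ are linked in $M$ if and only if
\begin{equation}
W_M(u,\,v-u,\,t-v)>0.
\end{equation}
The condition is necessary by Lemma~\ref{flacets}. Conversely, if it holds,
Lemma~\ref{three} and~(\ref{leg}) provide two nested flacets of types $u$ and
$v$. A set $I_a$ contains $1$ and not $n$, while a set $J_b$ contains $n$ and not
$1$. So the two flacets are of the same kind. The claim applies to $M'$ as well,
and $W$ is a linear invariant.
\qed

\begin{theorem}
\label{crit}
Assume that
\begin{enumerate}
\item $A\setminus B$ and $B\setminus A$ are nonempty, and the legible pairs
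between these two sets form a connected bipartite graph;
\item every point of $A\cap B$ forms a legible pair with some point of
$A\setminus B$ and with some point of $B\setminus A$.
\end{enumerate}
Then $M$ is determined.
\end{theorem}

\Proof
Let $M'$ be as in Theorem~\ref{corners}. An edge of the graph in~(1) is not
linked in $M$, hence not in $M'$. So one of its ends lies in $A'\setminus B'$ and
the other one in $B'\setminus A'$. Since the graph is connected, we may assume,
after reversing $M'$ if necessary, that
\begin{equation}
A\setminus B\subseteq A'\setminus B',\qquad
B\setminus A\subseteq B'\setminus A'.
\end{equation}
The two pairs given by~(2) for a point $v\in A\cap B$ are linked in $M$, hence in
$M'$, which forces $v\in A'\cap B'$. Since $A'\cup B'=A\cup B$, we get $A'=A$ and
$B'=B$.
\qed

\begin{example}
{\rm Let $t=(5,6)$ and
\begin{equation}
A=\{(1,1),(3,4)\},\qquad B=\{(1,1),(2,4)\}.
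\end{equation}
The points $(3,4)$ and $(2,4)$ are incomparable for $<$. Their differences with
$(1,1)$ are $(2,3)$ and $(1,3)$, whose complements to $t$ are $(3,3)$ and
$(4,3)$. None of these four points is in $C$, so $M$ is determined.}
\end{example}

\subsection{Random diagrams}

The hypotheses of Theorem~\ref{crit} can be secured by looking only at the sizes
of the corners, and these are local features of the words $Q$ and $R$.

\begin{theorem}
\label{almost}
There is a constant $\rho<1$ such that, among the isomorphism classes of
connected lattice path matroids on $n$ elements, the proportion of those which
are not determined is $O(\rho^n)$.
\end{theorem}

\Proof
Let $Q$ and $R$ be independent uniform words of length $n$. Fix
$k,k'\in[1,n-1]$, possibly equal. For $j\in[1,n-1]\setminus\{k,k'\}$, set
\begin{equation}
T_j=\{\,|j-k|,\ n-|j-k|,\ |j-k'|,\ n-|j-k'|\,\}\subseteq[1,n-1].
\end{equation}
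Each of these four expressions equals $j$ for at most one $j$. So at least $n-7$
values of $j$ satisfy $j\notin T_j$. For such a $j$, let $\mathcal E_j$ be the
event
\begin{equation}
\label{event}
Q_j=\ee,\qquad Q_i=\nn\ \ (i\in T_j\cup\{j+1\}),\qquad
R_i=\nn\ \ (i\in T_j\cup\{j\}).
\end{equation}
These conditions are compatible and involve at most eleven letters, so
$\mathcal E_j$ has probability at least $2^{-11}$.

The event $\mathcal E_j$ depends only on the positions in
$U_j=T_j\cup\{j,j+1\}$. This set has at most six elements, and a given position
belongs to at most ten sets $U_j$. Each $U_j$ therefore meets at most $54$
others, and one can select at least $(n-7)/55$ pairwise disjoint ones. The
corresponding events are independent. Hence no $\mathcal E_j$ occurs with
probability at most
\begin{equation}
\varepsilon_n=(1-2^{-11})^{(n-7)/55}.
\end{equation}

Suppose now that $Q$ and $R$ come from a connected diagram and that
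$\mathcal E_j$ occurs. A corner of size $i$ requires the $i$th letter to be
$\ee$. So~(\ref{event}) shows that $Q$ has a corner $u$ of size $j$, that
$u\notin B$, and that no point of $C$ has its size in $T_j$. Consequently, $u$
forms a legible pair with every point of $C$ of size $k$ or $k'$.

Let $k$ and $k'$ vary, and repeat the argument with $Q$ and $R$ exchanged. Apart
from at most $2n^2\varepsilon_n4^n$ exceptions, every connected diagram has the
following properties: $A\setminus B$ and $B\setminus A$ are nonempty, and any two
points of $C$, equal or not, have a common legible partner in $A\setminus B$ and
another one in $B\setminus A$. These imply both hypotheses of
Theorem~\ref{crit}.

Connected diagrams with $n$ steps are parallelogram polyominoes, counted by the
Catalan number $\frac1n\binom{2n-2}{n-1}$, which is of order $4^nn^{-3/2}$. By
Theorem~\ref{blocks}, an isomorphism class contains at most two diagrams. The
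proportion of the statement is thus $O(n^{7/2}\varepsilon_n)$.
\qed

\medskip
We have not tried to optimize $\rho$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Strictly balanced matroids}

Our second method needs no legible pair. It relies on the numbers of
Proposition~\ref{cyc}, which carry no unknown weights.

\subsection{Cyclic flats of small height}

The \emph{height} of a point is
\begin{equation}
h(x,y)=my-rx.
\end{equation}
It is additive, and $h(t)=0$. The height of a subset $X$ is that of its type,
namely $n\rk X-r|X|$. We say that $M$ is \emph{strictly balanced} if all the
points of $C$ have positive height. Equivalently, apart from their endpoints, $Q$
stays strictly above the segment $[0,t]$ and $P$ strictly below it.

\begin{example}
{\rm If $m$ and $r$ are coprime, $Q$ and $R$ can be any two rational Dyck paths,
so that there are
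\begin{equation}
\left(\frac1n\binom nr\right)^2
\end{equation}
strictly balanced diagrams of type $(m,r)$.}
\end{example}

In the strictly balanced case, a cyclic flat built from several corners is higher
than each of them. This has the following consequence.

\begin{lemma}
\label{low}
Let $M$ be strictly balanced, and let $v$ be a point of height $H>0$. Let
$A_0\subseteq A$ and $B_0\subseteq B$ contain all the points of height $<H$ of
$A$ and $B$ respectively, and let $M_0$ be the lattice path matroid with corners
$A_0$ and $B_0$. The cyclic flats of type $v$ of $M$ are then, without
repetition,
\begin{itemize}
\item the cyclic flats of type $v$ of $M_0$;
\item the set $I_v$, if $v\in A\setminus A_0$;
\item the set $J_v$, if $v\in B\setminus B_0$.
\end{itemize}
\end{lemma}

\Proof
Let $\rk_0$ be the rank function of $M_0$, so that $\rk\leq\rk_0$. By
Theorem~\ref{blocks}, the blocks of $M_0$ are blocks of $M$, with the same types.
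Every block of $M$ has positive height $h(a)$, $h(b)$ or $h(a)+h(b)$. If it is
not a block of $M_0$, its height is at least $H$, and equality can hold only for
a set $I_a$ or $J_b$.

Let $X\neq\emptyset,E$ be a cyclic flat of $M$ of height at most $H$. Its
components $X_1,\ldots,X_s$ are blocks, and their types add up to that of $X$. So
either $X$ is a single set $I_a$ or $J_b$ of height $H$, or all the $X_i$ are
blocks of $M_0$. In the latter case, $X$ is a union of circuits of $M_0$, and
\begin{equation}
\rk X\leq\rk_0X\leq\sum_i\rk_0X_i=\rk X.
\end{equation}
Moreover, $\rk_0(X\cup e)\geq\rk(X\cup e)>\rk_0X$ for $e\notin X$. Hence $X$ is a
cyclic flat of $M_0$ of the same type. In particular, this conclusion holds for
all the cyclic flats of $M$ of height $<H$, including $\emptyset$ and $E$.

Conversely, let $X$ be a cyclic flat of $M_0$ of type $v$. It is a union of
blocks of $M_0$, hence of circuits of $M$, so its closure $Y$ in $M$ is a cyclic
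flat. The height of $Y$ in $M$ is
\begin{equation}
n\rk X-r|Y|\ \leq\ n\rk_0X-r|X|=H.
\end{equation}
If the inequality were strict, the previous paragraph would give
$\rk_0Y=\rk Y=\rk X\leq\rk_0X$. Since $X$ is a flat of $M_0$, we would have $Y=X$
and $\rk X=\rk_0X$, a contradiction. So equality holds, which forces $Y=X$ and
$\rk X=\rk_0X$. Thus $X$ is a cyclic flat of $M$ of type $v$.

Finally, suppose that $v\in A$ and that $I_v$ is a cyclic flat of $M_0$ of type
$v$. The ranks of its components in $M_0$ are the same in $M$, and add up to
$\rk I_v$. As $M|I_v$ is connected, there is only one component. So $I_v$ is a
block of $M_0$ containing $1$, and $v\in A_0$. The same argument applies to
$J_v$, which excludes repetitions.
\qed

\subsection{Reconstruction by increasing height}

\begin{theorem}
\label{balanced}
Every strictly balanced lattice path matroid is determined.
\end{theorem}

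\Proof
Let $M'$ be as in Theorem~\ref{corners}. It has the same type and the same set
$C$ as $M$, so it is strictly balanced too. List the points $c_1,c_2,\ldots$ of
$C$ by nondecreasing height, and let $C_i=\{c_1,\ldots,c_i\}$. We prove by
induction on $i$ that, after reversing $M'$ if necessary,
\begin{equation}
\label{ind}
A\cap C_i=A'\cap C_i,\qquad B\cap C_i=B'\cap C_i.
\end{equation}
There is nothing to prove for $i=0$. Assume~(\ref{ind}), and let $v=c_{i+1}$. Let
$M_0$ be the matroid with corners $A\cap C_i$ and $B\cap C_i$, and let
$\mathcal Y$ be the set of its cyclic flats of type $v$.

By Lemma~\ref{low}, $Z_M(v)-|\mathcal Y|$ is the number of chains among $A$, $B$
which contain $v$, and similarly for $M'$. These two numbers are equal by
Proposition~\ref{cyc}. So~(\ref{ind}) extends to $i+1$, unless $v$ lies in a
single chain of each matroid, on opposite sides. If $A\cap C_i=B\cap C_i$, we
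remove this obstruction by reversing $M'$, which preserves~(\ref{ind}). It
remains to show that it cannot occur otherwise.

Let then $u=c_j$, with $j\leq i$, be the first point of the list lying in only
one of $A$ and $B$. Reversing both matroids, we may assume that
$u\in A\setminus B$, so that also $u\in A'\setminus B'$. Exchanging $M$ and $M'$,
we may further assume that
\begin{equation}
v\in A\setminus B,\qquad v\in B'\setminus A'.
\end{equation}
Since $u$ and $v$ are distinct points of the chain $A$, their sizes differ.

Let $\mathcal X$ be the set of cyclic flats of type $u$ of the matroid whose two
chains of corners are $A\cap C_{j-1}=B\cap C_{j-1}$. This set is stable under the
reversal. By Lemma~\ref{low}, the cyclic flats of types $u$ and $v$ are
\begin{equation}
\begin{array}{lll}
\mathcal X\sqcup\{I_u\}\quad\text{and} & \mathcal Y\sqcup\{I_v\} & \text{in $M$,}\\[1mm]
\mathcal X\sqcup\{I_u\}\quad\text{and} & \mathcal Y\sqcup\{J_v\} & \text{in $M'$.}
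\end{array}
\end{equation}
Let us count the pairs formed by a cyclic flat of type $u$ and a cyclic flat of
type $v$, one containing the other. Those involving a member of $\mathcal Y$ are
the same in both matroids. The reversal matches the members of $\mathcal X$
comparable with $I_v$ with those comparable with $J_v$. Finally, $I_u$ is
comparable with $I_v$, but not with $J_v$. So $M$ has exactly one more such pair
than $M'$. The number of these pairs is $Z(u,v)$ or $Z(v,u)$, according to the
sizes of $u$ and $v$, and this contradicts Proposition~\ref{cyc}.
\qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The remaining cases}

If the question of~\cite{PR} has a negative answer, then there is a connected
counterexample, and both of its members have the same type and the same set $C$.
They are not centrally symmetric, they both violate the hypotheses of
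Theorem~\ref{crit}, and $C$ contains a point of height at most zero.

The simplest diagrams of this kind have many corners on the diagonal $[0,t]$. The
differences of corners then tend to be corners again, so that few pairs are
legible, and all the cyclic flats have height zero, so that Lemma~\ref{low} has
no analogue. We have no proof covering these diagrams, and we know of no
counterexample.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
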